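\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathscr A}
\newcommand{\cF}{\mathscr F}
\newcommand{\cK}{\mathscr K}
\newcommand{\cU}{\mathscr U}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\pit}{\pi_1^{\mathrm t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Finite presentation of tame fundamental groups]{On finite presentation of the tame fundamental group of a rigid space}
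\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Tameness of an \'etale covering can be tested along the divisors of a model with normal crossings, or it can be imposed at every valuation. The second approach needs no resolution of singularities, but it involves infinitely many conditions. Schmidt \cite{Sc20}, for varieties, and H\"ubner and Temkin \cite{HT26}, for adic spaces, showed that a covering which violates one of these conditions does so at a divisorial valuation. Their theorems treat one covering at a time. Here we bound the number of conditions for all coverings at once.

Let $K$ be an algebraically closed field, complete for a non-trivial valuation of rank one, with residue characteristic $p>0$. A \emph{rigid space} is an adic space locally of finite type over $K$. Achinger, H\"ubner, Lara and Stix \cite{AHLS} call a finite \'etale morphism $f\colon Y\to X$ of rigid spaces \emph{tame} if, for every $y\in Y$, the extension $k(y)/k(f(y))$ is tamely ramified at every valuation ring between $K^\circ$ and $k(y)^+$. For connected $X$, the tame coverings are classified by a profinite group $\pit(X/K)$.

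We call a rigid space \emph{locally algebraic} if it is covered by generic fibres of completions of finitely generated $K^\circ$-algebras. Smooth rigid spaces have this property by Elkik's theorem (\cite[Th\'eor\`eme~7]{El73}, see also \cite[\S3.1]{Te17}). So do open subspaces of analytifications of varieties. We prove

\begin{itheorem}[Finite presentation]\label{main}
Let $X$ be a connected, quasi-compact and quasi-separated rigid space over $K$. Assume that $K$ has characteristic zero or that $X$ is locally algebraic. Then $\pit(X/K)$ is topologically finitely presented.
\end{itheorem}

In particular, the theorem applies to every such space over $\mathbb C_p$, and to every smooth one in any characteristic. It was shown in \cite{AHLS} that $\pit(X/K)$ is always finitely generated. Finite presentation was obtained there under two assumptions of resolution type: $X$ has a strictly semistable model, and the smooth locus of its special fibre has a projective normal crossings compactification. That result builds on the work of Esnault, Shusterman and Srinivas \cite{ESS22} on varieties with such a compactification; for proper varieties see \cite{LSS24}. Theorem~\ref{main} removes both assumptions. It falls short of full generality in one respect: we do not treat singular spaces in characteristic $p$ which are not locally algebraic.

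\medskip
As in \cite{AHLS}, we pass to an alteration and use descent. This gives generators but not all relations, because a covering that becomes tame on the alteration need not be tame. What remains is to kill the wild inertia at all valuations. We show that it falls into finitely many conjugacy classes. To do so we apply P.\,A.~Smith's theory of periodic transformations to the space of valuations. The cohomological input is the following theorem, which holds in equal and in mixed characteristic.

For a valuation ring $V$ with fraction field $E$ and a finitely generated field extension $L/E$, a \emph{model} of $L$ is an integral projective $V$-scheme with function field~$L$. The models form a cofiltered system.

\begin{itheorem}\label{coh}
Let $V$ be a valuation ring of arbitrary rank whose fraction field $E$ is algebraically closed and whose residue field $k$ has characteristic $p>0$. Let $X$ be a model of a finitely generated extension $L/E$ and let $\cF$ be a constructible sheaf of $\F_p$-vector spaces on the special fibre $X_k$. Then
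\[
H^*(L,\cF):=\bigoplus_n\ \varinjlim_{X'\to X} H^n_{\text{\rm\'et}}(X'_k,\cF)
\]
is finite. Here $X'$ runs through the models of $L$ that dominate $X$.
\end{itheorem}

The analogue for $\F_\ell$ with $\ell\neq p$ is false, since blowing up points of the special fibre creates more and more classes in degree two.

\section{Smith theory}

In this section $k$ is an algebraically closed field of characteristic $p$. All cohomology is \'etale cohomology, and the pull-backs of a sheaf are denoted by the same letter.

Fix a cofiltered system $(P_\lambda)$ of projective $k$-schemes of dimension at most $d$ and a sheaf $\cF$ of $\F_p$-vector spaces on one of them. For a compatible system $Y=(Y_\lambda)$ of schemes with integral morphisms $Y_\lambda\to P_\lambda$ we put
\[
H^*(Y)=\bigoplus_n\varinjlim_\lambda H^n(Y_\lambda,\cF).
\]
Torsion sheaves on $Y_\lambda$ have no cohomology in degrees $>2d$. If a finite group $G$ acts on the system $Y$ over $(P_\lambda)$, then the quotients $Y/G$ and the fixed loci $Y^G$ are systems of the same kind. The geometric fibres of $Y_\lambda\to Y_\lambda/G$ are the $G$-orbits.

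The next lemma is the classical argument of Smith in the form given by Borel \cite{Bo60}. For a version for varieties see \cite{Sy04}. Its point here is that it passes to the limit.

\begin{lemma}\label{smith}
If $H^*(Y)$ is finite, then $H^*(Y/G)$ is finite. If, in addition, $G$ is a $p$-group, then $H^*(Y^G)$ is finite.
\end{lemma}

\begin{proof}
Let $q\colon Y_\lambda\to Y_\lambda/G$ be the projection and $\cA=q_*\cF$.

Suppose first that $G$ has order $p$. The scheme $Y_\lambda^G$ maps by a universal homeomorphism onto a closed subscheme of $Y_\lambda/G$. Let $i$ be the inclusion of this subscheme and $j$ that of its complement. There is a $G$-equivariant exact sequence
\[
0\to\cK\to\cA\to i_*\cF\to0
\]
with trivial action on the last term. The stalks of $\cK$ are free $\F_p[G]$-modules, and $\cK^G=j_!\cF$. Since $H^b(G,\F_p)=\F_p$ for all $b\ge0$, equivariant cohomology gives a long exact sequence
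\[
\cdots\to H^n(Y_\lambda/G,j_!\cF)\to H^n_G(Y_\lambda,\cF)\to\bigoplus_{a\le n}H^a(Y_\lambda^G,\cF)\to\cdots,
\]
which is functorial in $\lambda$. We pass to the colimit. The middle term is then finite for each $n$, by the spectral sequence starting from the cohomology of $G$ with values in $H^*(Y)$. The first term vanishes for $n>2d$. Taking $n=2d+1$, we find that $H^*(Y^G)$ is finite. It follows that the first term is finite for all $n$. The exact sequence $0\to j_!\cF\to\cF\to i_*\cF\to0$ now shows that $H^*(Y/G)$ is finite.

For a $p$-group, choose a central subgroup $C$ of order $p$ and apply induction to the action of $G/C$ on $Y/C$ and on $Y^C$.

In general, let $S\subset G$ be a Sylow $p$-subgroup. We have $\cA^G=\cF$, and $\cA^S$ is the direct image of $\cF$ from $Y_\lambda/S$. The transfer $\cA^S\to\cA^G$ makes $H^*(Y/G)$ a direct summand of $H^*(Y/S)$.
\end{proof}

\section{Modifications of semistable curves}

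We use Temkin's stable modification theorem \cite[Theorems 1.1 and 1.5]{Te10} in the following form. Let $S$ be an integral, quasi-compact and quasi-separated scheme, and let $C\to S$ be a flat projective curve with smooth generic fibre. After a generically \'etale alteration of $S$, the curve $C$ has a \emph{stable modification}. This is a semistable curve with a projective morphism to $C$ which is an isomorphism on generic fibres. Stable modifications are preserved by dominant base change, and over a normal base they are unique.

\begin{lemma}\label{curve}
Let $W$ be a valuation ring of residue characteristic $p$. Let $C$ be a projective semistable curve over $W$ with smooth, geometrically connected generic fibre, and let $c$ be a geometric point of its closed fibre. Then
\[
\varinjlim_{C'}H^n(C'_c,\F_p)=\begin{cases}\F_p,&n=0,\\0,&n>0,\end{cases}
\]
where $C'\to C$ runs through the projective birational morphisms from integral schemes.
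\end{lemma}

\begin{proof}
As $C$ is normal, the fibre $C'_c$ is connected. It is projective of dimension at most one, so $H^n(C'_c,\F_p)=0$ for $n\ge2$ by the Artin--Schreier sequence. It remains to kill $H^1(C'_c,\F_p)$ for a given $C'$.

Choose a finite Galois extension of $\Frac W$, with group $\Gamma$, such that $C'$ acquires a stable modification $C''$ over the integral closure $W'$ of $W$. By uniqueness, $\Gamma$ acts on $C''$. The quotient $D=C''/\Gamma$ maps birationally to $C'$. Finitely many invariant sections of a power of a $\Gamma$-linearized ample line bundle give an integral morphism from $D$ to a projective modification of $C'$. Hence $D$ is a limit of projective modifications of $C'$ with finite transition maps, and it suffices to show that $H^1(D_c,\F_p)=0$.

Let $c'$ be a geometric point of $C_{W'}$ over $c$, let $I\subset\Gamma$ be its stabilizer, and put $T=C''_{c'}$. The morphism $C''\to C_{W'}$ has connected fibres. Over each closed point of $\Spec W'$ it is a morphism between nodal curves of the same arithmetic genus. Therefore $T$ is a point or a tree of projective lines. In particular, $H^1(T,\F_p)=0$. Moreover, every automorphism of $T$ has a fixed point, since it preserves a node or a component.

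The morphism $T\to D_c$ is integral, and its geometric fibres are the $I$-orbits. An $\F_p$-torsor on $D_c$ becomes trivial on $T$, and $I$ acts on a trivialization through a character. This character vanishes on every element with a fixed point, so it is zero. The trivialization therefore descends to $D_c$.
\end{proof}

\section{Cohomology of special fibres}

We keep the notation of Theorem~\ref{coh}. Models are flat and of finite presentation over $V$, and their special fibres have dimension at most $d=\operatorname{tr.deg}_E L$.

\begin{lemma}\label{normal}
Let $L'/L$ be a finite normal extension. If $H^*(L',\cF)$ is finite, then so is $H^*(L,\cF)$.
\end{lemma}

\begin{proof}
For a model $X'$ of $L$, let $X'_L$ and $X'_{L'}$ be its normalizations in $L$ and in $L'$. They are the limits of the models which are finite over $X'$. By flattening \cite[I, 5.2.2]{RG71}, every model of $L'$ is dominated by one that is finite over a model of $L$. Hence $H^*(L,\cF)$ and $H^*(L',\cF)$ are computed by the systems $(X'_L)_k$ and $(X'_{L'})_k$.

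The group $G=\Aut(L'/L)$ acts transitively on the geometric fibres of $X'_{L'}\to X'_L$. So $(X'_{L'})_k/G\to(X'_L)_k$ is a universal homeomorphism, and Lemma~\ref{smith} applies with $P_\lambda=X'_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coh}]
We use induction on $d$. For $d=0$ the only model is $\Spec V$.

Let $d>0$ and choose $E\subset L_0\subset L$ with $L_0$ of transcendence degree $d-1$. By Lemma~\ref{normal} we may replace $L_0$ by a finite normal extension and $L$ by the compositum. We may thus assume that $L$ is the function field of a smooth, projective, geometrically connected curve over $L_0$. By flattening, this curve is the generic fibre of a flat morphism $C\to B$, where $B$ is a model of $L_0$ and $C$ is a model of $L$ dominating $X$. After another such extension, the stable modification theorem allows us to assume that $f\colon C\to B$ is semistable.

For every model $B'\to B$ of $L_0$, the scheme $C_{B'}=C\times_BB'$ is a model of $L$. By proper base change,
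\[
\varinjlim_{B'}H^*\bigl((C_{B'})_k,\cF\bigr)=H^*(L_0,Rf_*\cF).
\]
The complex $Rf_*\cF$ on $B_k$ is bounded and constructible, so this group is finite by induction. We claim that it equals $H^*(L,\cF)$.

The latter is the colimit over the pairs $(B',C')$, where $\pi\colon C'\to C_{B'}$ is a model of $L$. By flattening we may restrict to $C'$ flat over $B'$. Consider the limit of the \'etale topoi of the schemes $(C_{B'})_k$. Its cohomology is the colimit of the cohomologies, and it has enough points \cite[VI, \S\S8--9]{SGA4}. It therefore suffices to check that $\cF\to\varinjlim R\pi_*\cF$ is an isomorphism at every compatible system of geometric points.

Such a system determines a valuation ring $W$ of $L_0$, namely the union of the local rings of the $B'$, and a geometric point $c$ of the closed fibre of $C_W$. The base changes of the $C'$ to $W$ are cofinal among the projective modifications of $C_W$. By proper base change, the stalk in question is $\varinjlim H^*(C'_c,\F_p)\otimes\cF_c$. By Lemma~\ref{curve} this is $\cF_c$.
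\end{proof}

An automorphism $g$ of $L$ is \emph{inertial} at a valuation if it preserves the valuation ring and acts trivially on the residue field.

\begin{corollary}\label{comp}
Let $g$ be an $E$-automorphism of $L$ of $p$-power order which acts on a model $X$ and fixes a closed point $x\in X_k$. Then the space of valuations of $L$ with centre $x$ at which $g$ is inertial has finitely many connected components.
\end{corollary}

\begin{proof}
The $g$-equivariant models $X'\to X$ are cofinal among all models. Theorem~\ref{coh}, applied to the skyscraper sheaf at $x$, says that the system of fibres $X'_x$ has finite $\F_p$-cohomology. By Lemma~\ref{smith} the same holds for the system of fixed loci $(X'_x)^g$. The limit of their underlying spaces is the space in the statement. So this space has only finitely many open and closed subsets.
\end{proof}

\section{Wild inertia}

We return to the field $K$ and put $V=K^\circ$. We fix $0\ne\pi\in V$ with $|\pi|<1$. For a $V$-scheme $\cU$ of finite type, $\cU^{\rig}$ denotes the generic fibre of its $\pi$-adic completion.

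A \emph{test point} of a rigid space $X$ consists of a rank one point $x$ and a valuation ring of $k(x)$ between $V$ and $k(x)^\circ$. Suppose a finite group acts on $X$. The \emph{inertia group} $I_\xi$ of a test point $\xi$ consists of the elements that fix $\xi$ and act trivially on the residue field of its valuation ring.

\begin{definition}
Let $H$ be a finite group and $Y\to X$ an $H$-torsor. A \emph{wild element} of $Y$ is an element of $H$ of $p$-power order which lies in the inertia group of some test point of $Y$.
\end{definition}

Thus $Y\to X$ is tame if and only if its only wild element is $1$. Tameness is preserved by base change.

The test points of an affinoid $W=\Spa(R)$ are the continuous valuations on $R$ that are bounded by one on $V$. They form the adic spectrum $\overline W=\Spa(R,V+R^{\circ\circ})$, which is Huber's universal compactification of $W$. For an automorphism $g$ of $W$ of finite order, put
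\[
\overline W{}^{\,g}=\{\xi\in\overline W\mid g\in I_\xi\}.
\]

\begin{lemma}\label{closed}
The subset $\overline W{}^{\,g}$ is closed in $\overline W$.
\end{lemma}

\begin{proof}
Let $\xi\notin\overline W{}^{\,g}$. If the support of $\xi$ is not $g$-stable, choose $b\in R$ such that $gb$ vanishes at $\xi$ and $b$ does not. Then $\{|gb|\le|\pi b|\neq0\}$ is a neighbourhood of $\xi$ disjoint from $\overline W{}^{\,g}$.

If the support is $g$-stable, there is a fraction $a/b$ in the valuation ring of $\xi$ with $|g(a/b)-a/b|\ge1$. In this case take the neighbourhood
\[
\{|a|\le|b|\ne0\}\cap\{|b\,g(b)|\le|g(a)\,b-a\,g(b)|\ne0\}.\qedhere
\]
\end{proof}

The space $\overline W$ is not the set of valuations with centre in a closed subset of a model, so Corollary~\ref{comp} does not apply to it directly. It is a decreasing intersection of such sets, and we deal with the intersection by passing to an ultrapower of $K$.

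\begin{lemma}\label{affinoid}
Let $B$ be a finitely generated flat $V$-algebra which is a domain. Let a finite group $G$ act on $B$ over $V$, and put $W=(\Spec B)^{\rig}$. Let $U\subset\Spec B[1/\pi]$ be a smooth $G$-stable open subscheme on which $G$ acts freely. If $g\in G$ has $p$-power order, then the points of $\overline W{}^{\,g}$ lying over $U$ are contained in finitely many connected components of $\overline W{}^{\,g}$.
\end{lemma}

\begin{proof}
Put $L=\Frac B$. Choose generators $b_1,\dots,b_m$ of $B$ which are permuted by $G$, and elements $\pi_n\in V$ with $\pi_n^n=\pi$. Let $T$ be the space of valuations $w$ of $L$ extending the valuation of $K$ such that
\[
|\pi_nb_i|_w<1\quad\text{for all $n$ and $i$}.
\]
Let $T^g\subset T$ be the subspace where $g$ is inertial.

\smallskip\noindent
\emph{Step 1: $T^g$ has finitely many connected components.}
Let $(K^*,V^*)$ be the ultrapower of $(K,V)$ for a non-principal ultrafilter on $\mathbb N$, and let $s\in V^*$ be the class of $(\pi_n)_n$. The group $G$ acts on $L_*=\Frac(L\otimes_KK^*)$. The projective closure of
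\[
\Spec V^*[sb_1,\dots,sb_m]\subset\mathbb A^m_{V^*}
\]
is a $G$-equivariant model of $L_*$ over $V^*$. Let $T_*^g$ be the space of valuations of $L_*$ centred at the origin of its special fibre at which $g$ is inertial. By Corollary~\ref{comp} it has finitely many connected components.

Since $|s|>|\pi_n|$ for all $n$, restriction to $L$ is a continuous map $T_*^g\to T^g$. It is surjective. Indeed, let $w\in T^g$. The ultrapower of $(L,w)$ contains $L_*$ equivariantly, because $L$ and $K^*$ are linearly disjoint over $K$ in it. By \L o\'s's theorem, the induced valuation of $L_*$ lies in $T_*^g$. This proves Step~1.

\smallskip\noindent
\emph{Step 2: a continuous map $r\colon T^g\to\overline W{}^{\,g}$.}
For $w\in T$ we have $|b|_w<|\pi|^{-1}$ for all $b\in B$. Let $\mathfrak p\subset B[1/\pi]$ be the prime ideal of elements that are smaller than all powers of $\pi$. The valuation induced by $w$ modulo $\mathfrak p$ is continuous for the $\pi$-adic topology, so it defines a point $r(w)\in\overline W$.

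Every rational subset of $\overline W$ is given by inequalities $|a_i|\le|b|$ with $a_i,b\in B[1/\pi]$ and $a_1$ a power of $\pi$. Its preimage in $T$ is given by the same inequalities. Hence $r$ is continuous. The residue field of $r(w)$ embeds in that of $w$, so $r$ maps $T^g$ into $\overline W{}^{\,g}$.

\smallskip\noindent
\emph{Step 3: every $\xi\in\overline W{}^{\,g}$ over $U$ lies in $r(T^g)$.}
Let $u\in U$ be the support of $\xi$ and $\bar u$ its image in $U/G$. As $U/G$ is smooth, its local ring at $\bar u$ is dominated by a valuation ring of $L^G$ with residue field $k(\bar u)$. Since $U\to U/G$ is \'etale, this valuation ring has a unique extension to $L$ with centre $u$, and the extension has residue field $k(u)$. By uniqueness it is preserved by $g$. Composing it with the valuation $\xi$ on $k(u)$ gives $w\in T^g$ with $r(w)=\xi$.
\end{proof}

\begin{definition}
A morphism $X_0\to X$ of rigid spaces has \emph{bounded wild monodromy} if there is a constant $N$ with the following property. For every finite group $H$ and every $H$-torsor $Y\to X$ whose pull-back to $X_0$ is tame, the wild elements of $Y$ lie in at most $N$ conjugacy classes of $H$.
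\end{definition}

\begin{proposition}\label{wild}
Let $\cU=\Spec A$ be of finite type over $V$, and let $\cU'\to\cU$ be a projective morphism which is surjective on generic fibres. Then $\cU'^{\rig}\to\cU^{\rig}$ has bounded wild monodromy.
\end{proposition}

\begin{proof}
Put $X=\cU^{\rig}$. By noetherian induction on $\Spec A[1/\pi]$ we may assume that $A$ is a domain, flat over $V$. It then suffices to treat the test points lying over some dense open subscheme $U_0\subset\Spec A[1/\pi]$ chosen independently of the torsor.

Choose a closed point in the fibre of $\cU'$ over the generic point of $\cU$. Let $L/\Frac A$ be a finite normal extension containing its residue field, and put $G=\Aut(L/\Frac A)$. There is an integral projective $\cU$-scheme $\cZ$ with function field $L$, with an action of $G$ over $\cU$ and with a $\cU$-morphism to $\cU'$. To obtain it, take such a scheme without the action and form the closure of $\Spec L$ in the product of its $G$-conjugates. Choose $U_0$ so small that its preimage in $\cZ$ is smooth over $K$ and finite over $U_0$, with $G$ acting simply transitively on the geometric fibres.

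Cover $\cZ$ by finitely many $G$-stable affine open subschemes $\Spec B$, and let $W=(\Spec B)^{\rig}$ be one of the corresponding affinoids. Let $Y\to X$ be an $H$-torsor which is tame over $\cU'^{\rig}$. Then $Y_W=Y\times_XW$ is tame over $W$, and $G\times H$ acts on it.

Let $g\in G$ have $p$-power order, let $\xi\in\overline W{}^{\,g}$, and let $\zeta\in\overline{Y_W}$ lie over $\xi$. The projection $I_\zeta\to I_\xi$ is surjective. Its kernel $I_\zeta\cap H$ has order prime to $p$, by tameness. By Sylow's theorem, the lifts $(g,h)\in I_\zeta$ of $g$ which have $p$-power order exist and are conjugate under this kernel. Since $H$ permutes the points $\zeta$ over $\xi$ transitively, the conjugacy class
\[
c_g(\xi):=[h]
\]
in $H$ depends only on $g$ and $\xi$.

The set on which $c_g$ takes the value $[h]$ is the image of $\overline{Y_W}{}^{\,(g,h)}$ under the finite morphism $\overline{Y_W}\to\overline W$. It is closed by Lemma~\ref{closed}. So $c_g$ is locally constant on $\overline W{}^{\,g}$. By Lemma~\ref{affinoid}, the number of values it takes on the points over $U_0$ is bounded independently of $H$ and $Y$. There are only finitely many pairs $(W,g)$. It remains to see that the class of every wild element over $U_0$ is one of these values.

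Let $h$ be a wild element at a test point $\eta$ of $Y$ lying over $U_0$, and let $x\in X$ be the underlying rank one point. Extend the valuation of $\eta$ to an algebraic closure $\Omega$ of $k(x)$, and let $y\in Y(\Omega)$ be the resulting point. There is an element $\sigma$ in the wild inertia subgroup of $\Aut(\Omega/k(x))$ with $\sigma(y)=hy$. Lift $x$ to a point $z\in W(\Omega)$ of one of our affinoids. Then $\sigma(z)=gz$ for a unique $g\in G$, and $g$ has $p$-power order because $\sigma$ lies in a pro-$p$ group. The element $(g,h)$ lies in the inertia group of the test point of $Y_W$ defined by $(y,z)$. Hence $[h]=c_g(\xi)$, where $\xi$ is the test point defined by $z$.
\end{proof}

\section{Descent}

From now on all rigid spaces are quasi-compact and quasi-separated. We say that $X$ has property (FP) if the tame fundamental group of each of its connected components is finitely presented. We need the two main theorems of \cite{AHLS}.

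\begin{theorem}[Achinger--H\"ubner--Lara--Stix]\label{ahls}
Let $X$ be a non-empty connected rigid space over $K$.
\begin{enumerate}
\item[(i)] The group $\pit(X/K)$ is finitely generated.
\item[(ii)] It is finitely presented if $X$ has a strictly semistable formal model such that the smooth locus of the special fibre admits a projective snc compactification.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{descent}
Let $X_0\to X$ be a surjective morphism with bounded wild monodromy. If $X_0$ has property \textup{(FP)}, then so does $X$.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Let $\Pi$ be the quotient of $\pi_1(X)$ classifying the coverings that become tame on $X_0$. Put $X_1=X_0\times_XX_0$ and $X_2=X_1\times_XX_0$.

The morphism $X_0\to X$ is a $v$-cover, so finite \'etale coverings satisfy effective descent along it \cite[Proposition 9.7, Lemmas 12.11 and 15.6]{Sc17}. Thus $\Pi$ classifies tame coverings of $X_0$ with a descent datum. We apply the van Kampen theorem \cite[IX, \S5]{SGA1} to the categories of tame coverings of $X_0$, $X_1$ and $X_2$. It presents $\Pi$ as a quotient of the free profinite product of the tame fundamental groups of the components of $X_0$ and of a free group of finite rank. Apart from finitely many further relations, there is one relation for each generator of the tame fundamental group of each component of $X_1$. By Theorem~\ref{ahls}\,(i), $\Pi$ is finitely presented.

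Let $M$ be the kernel of $\Pi\to\pit(X/K)$. In every finite quotient $H$ of $\Pi$, the image of $M$ is the normal closure of the wild elements of the corresponding torsor. It is therefore normally generated by $N$ elements, with $N$ independent of $H$. The tuples in $M^N$ which normally generate the image of $M$ in $H$ form a non-empty closed subset, and these subsets decrease as $H$ grows. By compactness, $M$ is the closed normal subgroup generated by $N$ elements. Hence $\Pi/M$ is finitely presented.
\end{proof}

The monodromy condition is trivially satisfied if every rank one point of $X$ has a preimage in $X_0$ with the same completed residue field. In particular, $X$ has (FP) as soon as the members of a finite open covering do.

\section{Finite presentation}

Let $k$ be the residue field of $K$. There is a complete discrete valuation ring $O\subset V$, dominated by $V$, with residue field $k$. To construct it, start from $\mathbb Q_p$ or $\F_p((\pi))$, adjoin compatible $p$-power roots of lifts of a transcendence basis of $k$, and pass to the completed maximal unramified extension. Finite extensions of $O$ are again of this kind.

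\begin{lemma}\label{dvr}
If $A$ is a finitely generated $O$-algebra, then $(\Spec A\otimes_OV)^{\rig}$ has property \textup{(FP)}.
\end{lemma}

\begin{proof}
Let $S$ be an irreducible component of $\Spec A$, with its reduced structure, that is flat over $O$. By de Jong's theorem \cite[Theorem 6.5]{dJ96}, there are a finite extension $O_1$ of $O$, an alteration $S_1\to S$ and an open immersion of $S_1$ into a projective strictly semistable $O_1$-scheme $\overline S_1$ with the following property. The union $\Delta$ of the special fibre and of $\overline S_1\smallsetminus S_1$ is a divisor, and $(\overline S_1,\Delta)$ is a strictly semistable pair.

We claim that $\overline S_1\smallsetminus S_1$ is a union of components of $\Delta$. Let $D$ be the union of its components of codimension one. As $S$ is affine and $\overline S_1$ is normal, the morphism $S_1\to S$ extends to $\overline S_1\smallsetminus D$. As $S_1\to S$ is proper, $S_1$ is closed in $\overline S_1\smallsetminus D$, hence equal to it.

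It follows that the smooth locus of the special fibre of $S_1$ is the disjoint union of complements of snc divisors in the components of the special fibre of $\overline S_1$. These components are smooth and projective over $k$. By Theorem~\ref{ahls}\,(ii), the space $(S_1\otimes_{O_1}V)^{\rig}$ has (FP) for every $O$-embedding $O_1\to V$.

Let $\cU'$ be the disjoint union of the schemes $S_1\otimes_{O_1}V$, taken over all $S$ and all embeddings. Then $\cU'\to\Spec A\otimes_OV$ is projective and surjective on generic fibres. The assertion follows from Proposition~\ref{wild} and Lemma~\ref{descent}.
\end{proof}

\begin{lemma}\label{semistable}
A rigid space with a strictly semistable formal model has property \textup{(FP)}.
\end{lemma}

\begin{proof}
We may assume that the model is affine and \'etale over
\[
V\langle T_0,\dots,T_n\rangle/(T_0\cdots T_l-a),\qquad 0\ne a\in V .
\]
Suppose first that $a$ lies in a finite extension $O'$ of $O$. An \'etale algebra is determined by its reduction to $k$, and this reduction lifts to an \'etale algebra over $O'[T_0,\dots,T_n]/(T_0\cdots T_l-a)$. So Lemma~\ref{dvr} applies. If $a$ is a unit, we rescale $T_0$ to get $a=1$.

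In the remaining case, choose a root $a'$ of a uniformizer of $O$ with $|a|<|a'|<1$. Choose $e\in V$ with $e^M=a/a'$, where $M$ is so large that $|e|^{l+1}\ge|a'|$. For non-negative integers $m_0,\dots,m_l$ with sum $M$, consider the subdomain
\[
\{\,|T_i|\le|e|^{m_i}\ \text{ for }\ i=0,\dots,l\,\}.
\]
The substitution $T_i=e^{m_i}T_i'$ gives it a model of the same shape with $a$ replaced by $a'$. So it has (FP).

These finitely many subdomains cover the space. Indeed, at a given point let $n_i$ be the largest integer with $|T_i|\le|e|^{n_i}$. Then
\[
|e|^M|a'|=|a|>|e|^{\,n_0+\dots+n_l+l+1}\ge|e|^{\,n_0+\dots+n_l}|a'|.
\]
Hence $n_0+\dots+n_l>M$, and we can choose $m_i\le n_i$.
\end{proof}

\begin{proposition}\label{smooth}
Every smooth rigid space has property \textup{(FP)}.
\end{proposition}

\begin{proof}
We may assume that $X$ is affinoid. By the main theorem of \cite{Te17}, there is a surjective \'etale morphism $X_0\to X$ such that $X_0$ has a strictly semistable formal model. Passing to an open covering, we may take $X_0$ affinoid. By Lemmas~\ref{semistable} and~\ref{descent} it suffices to show that $X_0\to X$ has bounded wild monodromy. This may be checked on a finite open covering of $X$.

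By \cite[Lemma 2.2.8]{Hu96} we may therefore assume that $X$ is connected and that $X_0$ is open in a finite \'etale $X$-space $X'$. Let $X''\to X$ be a finite \'etale Galois covering dominating all components of $X'$. Since $X_0\to X$ is surjective, every point of $X''$ is mapped into $X_0$ by some $X$-morphism $X''\to X'$. So a covering of $X$ which is tame over $X_0$ is tame over $X''$.

By Elkik's theorem, $X=(\Spec A)^{\rig}$ for a finitely generated flat $V$-algebra $A$. Let $A^h$ be the henselization of $A$ along $\pi$. By \cite[Proposition 5.4.53]{GR03}, the covering $X''\to X$ comes from a finite \'etale covering of $A^h[1/\pi]$. We replace $A$ by an \'etale $A$-algebra with the same reduction modulo $\pi$, which does not change $X$. Then $X''=\cU'^{\rig}$ for a finite $A$-scheme $\cU'$, and after a further such replacement $\cU'\to\Spec A$ is surjective on generic fibres. Proposition~\ref{wild} shows that $X''\to X$ has bounded wild monodromy. Hence so does $X_0\to X$.
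\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ is locally algebraic. We may assume that $X=\cU^{\rig}$ with $\cU$ affine of finite type over $V$. By \cite[Theorem 4.1]{dJ96}, there is a projective surjective morphism from a smooth $K$-scheme to $\cU_K$. Taking its closure in a projective space over $\cU$, we extend it to a projective morphism $\cU'\to\cU$. The space $\cU'^{\rig}$ is smooth, so it has (FP) by Proposition~\ref{smooth}. By Proposition~\ref{wild} and Lemma~\ref{descent}, so does $X$.

Suppose now that $K$ has characteristic zero. We may assume that $X=\Spa(R)$ is affinoid and reduced. The ring $R$ is excellent. By Hironaka's theorem \cite{Hi64}, there is a projective resolution of $\Spec R$ which is an isomorphism over the regular locus. We resolve the reduced singular locus in the same way, then its singular locus, and so on. Let $X_0$ be the disjoint union of the analytifications of these resolutions. It is smooth, so it has (FP) by Proposition~\ref{smooth}. Every point of $X$ has a preimage in $X_0$ with the same completed residue field. By Lemma~\ref{descent}, $X$ has (FP).
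\end{proof}

\end{document}
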